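\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\zr}{z^{\ast}_{\mathrm{rg}}}
\newcommand{\zs}{z^{\ast}_{\mathrm{sg}}}

\begin{document}
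\title[A short proof of blow-up rigidity for CSS]{A short proof of blow-up rigidity for the equivariant self-dual Chern--Simons--Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-time blow-up for the $m$-equivariant self-dual Chern--Simons--Schr\"odinger equation with $m\geq1$. K.~Kim proved that every $H^{3}$ blow-up solution concentrates one soliton at the pseudoconformal rate with a convergent phase, and he identified the singular part of the asymptotic profile. We give a short proof of the whole theorem, assuming only the local Cauchy theory. We expand the solution around the exact zero mode of its own Cauchy--Riemann operator. Coercivity estimates are then replaced by the fundamental theorem of calculus, and one explicit two-term profile is enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The self-dual Chern--Simons--Schr\"odinger equation}

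This paper concerns the equation
\begin{equation}
i(\rd_{t}+iA_{t})u+\rd_{r}^{2}u+\frac{1}{r}\rd_{r}u-\Big(\frac{m+A_{\theta}}{r}\Big)^{2}u+|u|^{2}u=0\tag{CSS}\label{CSS}
\end{equation}
for a complex function $u(t,r)$, $r>0$, where
\[
A_{\theta}=-\frac{1}{2}\int_{0}^{r}|u|^{2}r'dr',\qquad A_{t}=-\int_{r}^{\infty}(m+A_{\theta})|u|^{2}\frac{dr'}{r'}.
\]
It is the self-dual model of Jackiw and Pi \cite{JP}, written in the Coulomb gauge for an $m$-equivariant field $u(t,r)e^{im\theta}$ on the plane. We write $u\in H_{m}^{j}$ when this field lies in $H^{j}(\mathbb{R}^{2})$. The flow commutes with the scaling $u\mapsto\sigma^{-1}u(t/\sigma^{2},r/\sigma)$ and conserves the mass and the energy
\[
M[u]=2\pi\int_{0}^{\infty}|u|^{2}rdr,\qquad E[u]=\pi\int_{0}^{\infty}\Big|\rd_{r}u-\frac{m+A_{\theta}}{r}u\Big|^{2}rdr.
\]
For $m\geq0$ the energy vanishes on the static solutions
\[
Q_{\la,\gamma}(r)=\frac{e^{i\gamma}}{\la}Q\Big(\frac{r}{\la}\Big),\qquad Q(r)=\sqrt{8}(m+1)\frac{r^{m}}{1+r^{2m+2}}.
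\]

\subsection{Known results on the dynamics}

Solutions with mass below $M[Q]$ scatter \cite{LS}, and the finite energy solutions of mass $M[Q]$ were classified in \cite{LL}. For larger mass and $m\geq1$, Kim and Kwon \cite{KK1,KK2} constructed solutions that concentrate a soliton at the \emph{pseudoconformal rate} $\la(t)\sim T-t$. Different rates occur when $m=0$ \cite{KKO1,KKO3}.

Kim, Kwon, and Oh \cite{KKO2} proved that every $H_{m}^{1}$ solution blowing up at a finite time $T$ satisfies $u(t)-Q_{\la(t),\gamma(t)}\to z^{\ast}$ in $L^{2}$, with $\la(t)\les T-t$. Starting from this, Kim \cite{Kim} determined $\la(t)$, $\gamma(t)$, and the singularity of $z^{\ast}$ for $H_{m}^{3}$ solutions with $m\geq1$. We know of no other proof of his theorem. A related classification has since been obtained for the Calogero--Moser derivative NLS \cite{JKKK}. There the higher norms are controlled by a hierarchy of conservation laws, and no such hierarchy is known for \eqref{CSS}.

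\subsection{Main result}

We give a new proof of Kim's theorem. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $|f|_{-j}=\max_{0\leq l\leq j}|r^{l-j}\rd_{r}^{l}f|$.

\begin{thm}[Rigidity of $H_{m}^{3}$ blow-up \cite{Kim}]\label{thm:main}
Let $m\geq1$, and suppose that an $H_{m}^{3}$ solution $u$ of \eqref{CSS} blows up at a time $T<\infty$.
\begin{itemize}
\item (Blow-up rate) There are $\ell\in(0,\infty)$, $\gamma^{\ast}\in\mathbb{R}/2\pi\mathbb{Z}$, and $z^{\ast}\in L^{2}$ with $|z^{\ast}|_{-1}\in L^{2}$ such that
\begin{equation}
u(t)-Q_{\ell(T-t),\gamma^{\ast}}\to z^{\ast}\quad\text{in }L^{2}\text{ as }t\to T.\label{eq:main}
\end{equation}
\item (Asymptotic profile) We have $z^{\ast}=\zs+\zr$, where $\zr$ and $|\zr|_{-3}$ belong to $L^{2}$, and
\begin{equation}
\zs=a\chi(r)r^{m},\qquad a=\begin{cases}
-\frac{\sqrt{2}}{8}\ell^{2}e^{i\gamma^{\ast}} & \text{if }m=1,\\[2pt]
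\frac{\sqrt{2}}{64}i\ell^{3}e^{i\gamma^{\ast}} & \text{if }m=2,\\
0 & \text{if }m\geq3.
\end{cases}\label{eq:a}
\end{equation}
In particular $z^{\ast}(r)=ar^{m}+o(r^{2})$ as $r\to0$, with $a\neq0$ if $m\in\{1,2\}$.
\end{itemize}
\end{thm}

\begin{rem}[What is assumed]\label{rem:Cauchy}
The only external input is the standard local theory (see \cite{LS,KK1}), in the following form. The solution belongs to $C([0,T);H_{m}^{3})\cap C^{1}([0,T);H_{m}^{1})$, its mass and energy are constant, and $\|u(t)\|_{H_{m}^{1}}\to\infty$ as $t\to T$. In particular, we do not use the soliton resolution theorem of \cite{KKO2}. Our $z^{\ast}$ is the same as theirs, since both are the limit of $u(t)$ away from the origin.
\end{rem}

\begin{rem}[Comparison with the original proof]
The proof in \cite{Kim} linearizes around $Q$. It needs a variational lemma and the nonlinear coercivity of energy from \cite{KKO2}, six linear coercivity estimates in adapted spaces, and three compatible modified profiles. These profiles are expanded to third or fourth order, with cubic corrections to the modulation equations when $m=1$. None of this machinery is needed here. On the other hand, our constants depend on the solution, so we do not recover the additional fact in \cite{Kim} that the $H^{3}$ bound is uniform among nearby solutions.
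\end{rem}

\subsection{Strategy of the proof}

As in \cite{KKO1,Kim}, we use the covariant Cauchy--Riemann derivatives $u_{1}=D_{0}u$ and $u_{2}=D_{1}u_{1}$, defined in Section~\ref{sec:conj}. We stay in the original variables $(t,r)$.

\smallskip
\emph{1. A Riccati equation.} The function $n=m+1+A_{\theta}$ satisfies
\[
r\rd_{r}n=n^{2}-(m+1)^{2}+O(r),
\]
a perturbation of the radial Liouville equation of \cite{JP}. An ODE comparison then locates the soliton, without any compactness argument.

\smallskip
\emph{2. The exact zero mode.} Let $\phi>0$ solve $D_{0}\phi=0$, where $D_{0}$ contains the connection of $u$ itself. This is a zero mode of Aharonov--Casher type \cite{AC}. If $u=\phi f$, then $u_{j}=r^{j}\phi\,(r^{-1}\rd_{r})^{j}f$. Our modulation parameters $q,c\in\mathbb{C}$ are therefore just averaged Taylor coefficients, $f\approx q(1+cr^{2}/2)$. The remainders are recovered from $u_{2}$ by integrating in $r$, and the modulation equations are $\dot{q}\approx-2i(m+1)cq$ and $\dot{c}\approx2ic^{2}$.

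\smallskip
\emph{3. A two-term profile.} We subtract from $u_{2}$ the function $\chi qc^{2}r^{2}\phi\,(1+c\rho)$, where $\rho$ is explicit and equals $r^{2}/2$ if $m\geq2$. We estimate the difference using the full Hamiltonian of the $u_{2}$-equation, whose potential is exactly repulsive. The profile is one order less accurate than the one in \cite{Kim}. We compensate by truncating the Morawetz weight at $r=\sqrt{\la}$, which gains a power of $\la$.

\smallskip
\emph{4. Conclusion.} Since $r\phi$ is an exact bound state for the $u_{1}$-equation, Gr\"onwall's inequality shows that $\la|c|$ stays away from zero. The modulation equations can then be integrated, and $\zs$ is read off from the limit of the profile.

\smallskip
Several of these ideas come from earlier work. The combination of an energy estimate with a Morawetz estimate for a repulsive conjugate Hamiltonian goes back to \cite{RS}, and was brought to \eqref{CSS} in \cite{KK2,Kim}. From \cite{Kim} we take the plan of proving an $H^{3}$ bound up to time $T$, the cutoff at $r\sim1$, and the removal of the cubic tail when $m=1$. The monotonicity argument of Corollary~\ref{cor:virial} and the Gr\"onwall argument of Proposition~\ref{prop:asymp} are also adapted from there. Truncating a Morawetz weight at the parabolic scale is a device of Bourgain \cite{B}. Estimating a gauged derivative and recovering the solution from it is standard for equivariant Schr\"odinger maps \cite{GKT,BT,BPT}, and nonlinear derivatives were used to shorten a profile construction in \cite{JK}.

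\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains the algebraic identities and the Riccati argument. Section~\ref{sec:profile} introduces the decomposition and the profile. The $H^{3}$ bound is proved in Section~\ref{sec:mod}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We fix a solution $u$ as in Theorem~\ref{thm:main} and set $k=m+1\geq2$. Implicit constants may depend on $u$, but not on $t$, on $r$, or on the time interval considered. Dots denote time derivatives.

An integral with no displayed measure is taken over $(0,\infty)$ against $rdr$. We write $\|f\|^{2}=\int|f|^{2}$, $(f,g)=\Re\int\bar{f}g$, and $\Delta=\rd_{r}^{2}+r^{-1}\rd_{r}$. Let $\dot{H}$ be the space with norm $\|f\|_{\dot{H}}=\||f|_{-1}\|$, so that $H_{j}^{1}=L^{2}\cap\dot{H}$ for $j\geq1$. Integrating $\rd_{r}|f|^{2}$ shows that elements of $\dot{H}$ tend to zero at $0$ and at $\infty$, and that
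\begin{equation}
\|f\|_{L^{\infty}}\les\|f\|_{\dot{H}}.\label{eq:Sob}
\end{equation}

\subsection{Conjugation identities}\label{sec:conj}

Set
\[
n=k+A_{\theta},\qquad D_{j}=\rd_{r}-\frac{n-1+j}{r},\qquad D_{j}^{\ast}=-\rd_{r}-\frac{n+j}{r},
\]
\[
u_{1}=D_{0}u,\qquad u_{2}=D_{1}u_{1},\qquad B=\int_{r}^{\infty}\bar{u}u_{1}dr',\qquad D_{t}=\rd_{t}+i\Re B.
\]
The norms $\|u\|$ and $\|u_{1}\|$ are conserved, so $|n|\les1$ and $|B|\les1/r$. Since $n_{r}=-\frac{1}{2}r|u|^{2}$, we have
\[
D_{j}^{\ast}D_{j}=-\Delta+\frac{(n-1+j)^{2}}{r^{2}}-\frac{|u|^{2}}{2},\qquad D_{j}D_{j}^{\ast}=D_{j+1}^{\ast}D_{j+1}+|u|^{2}.
\]
In particular
\begin{equation}
H\coloneqq D_{1}D_{1}^{\ast}=-\Delta+\frac{U}{r^{2}},\qquad U\coloneqq(n+1)^{2}+\tfrac{1}{2}r^{2}|u|^{2}.\label{eq:H}
\end{equation}
Local conservation of mass reads $n_{t}=r\Im(\bar{u}u_{1})$, which gives
\begin{equation}
[D_{t},D_{j}]=i\bar{u}u_{1},\qquad[D_{t},D_{j}^{\ast}]=-iu\bar{u}_{1}.\label{eq:comm}
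\end{equation}
As $\Re B=A_{t}-\frac{1}{2}|u|^{2}$, \eqref{CSS} is the first of the following equations. The other two, found in \cite{KKO1}, follow by applying $D_{0}$ and then $D_{1}$:
\begin{equation}
D_{t}u=-iD_{0}^{\ast}u_{1},\qquad D_{t}u_{1}=-iD_{1}^{\ast}u_{2},\qquad D_{t}u_{2}+iHu_{2}=i\bar{u}u_{1}^{2}.\label{eq:system}
\end{equation}

We define the \emph{zero mode}
\begin{equation}
\phi(t,r)=\exp\Big(\int_{1}^{r}\frac{n(t,r')-1}{r'}dr'-\int_{0}^{t}\Im B(t',1)dt'\Big).\label{eq:phi}
\end{equation}
Then $\phi(t,1)$ has a positive limit as $t\to T$. The formula for $n_{t}$ gives $\phi_{t}=-(\Im B)\phi$, that is, $D_{t}\phi=iB\phi$. For any function $p$ we have
\begin{equation}
D_{j}(r^{j}\phi p)=r^{j}\phi p_{r},\qquad D_{j}^{\ast}(r^{j+1}\phi p)=-r^{j}\phi\,\big(rp_{r}+2(n+j)p\big).\label{eq:Dphi}
\end{equation}
Since $H=D_{2}^{\ast}D_{2}+|u|^{2}$, it follows that
\begin{equation}
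H(r^{2}\phi p)=r^{2}\phi\Big(|u|^{2}p-p_{rr}-\frac{2n+3}{r}p_{r}\Big).\label{eq:Hphi}
\end{equation}

The next lemma compares covariant and flat derivatives.

\begin{lem}[Removing the connection]\label{lem:flat}
Let $n_{0}\in\mathbb{R}$ and $z\in L^{2}\cap\dot{H}$. Put
\[
\vartheta=-\frac{1}{2r}\int_{0}^{r}|z|^{2}r'dr',\quad z_{1}=\Big(\rd_{r}-\frac{n_{0}-1}{r}-\vartheta\Big)z,\quad z_{2}=\Big(\rd_{r}-\frac{n_{0}}{r}-\vartheta\Big)z_{1}.
\]
Then $(\rd_{r}-\frac{n_{0}}{r})(\rd_{r}-\frac{n_{0}-1}{r})z-z_{2}$ lies in $L^{2}$. It also lies in $\dot{H}$ if $\min(r,r^{-1})z_{2}\in L^{2}$.
\end{lem}

\begin{proof}
As $\vartheta_{r}=-\frac{1}{2}|z|^{2}-\vartheta/r$, the difference equals
\[
2\vartheta z_{1}+(\vartheta^{2}-2\vartheta/r)z-\tfrac{1}{2}|z|^{2}z.
\]
By \eqref{eq:Sob}, $z$ and $\vartheta_{r}$ are bounded and $|\vartheta|\les\min(r,r^{-1})$. Hence $\vartheta^{2}-2\vartheta/r$ is bounded together with its $r\rd_{r}$ derivative, and the last two terms lie in $L^{2}\cap\dot{H}$. For the first term, use $z_{1}\in L^{2}$ and $|\vartheta z_{1}|_{-1}\les|z_{1}|+|\vartheta z_{2}|$.
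\end{proof}

For $z=u(t)$ and $n_{0}=k$, the flat derivative is the radial part of $(\rd_{x_{1}}+i\rd_{x_{2}})^{2}(ue^{im\theta})$. The formula above thus shows that $u_{2}\in C([0,T);H_{m+2}^{1})$.

\subsection{Proximity to the soliton}

Theorem~\ref{thm:main} is invariant under scaling, because a change of cutoff can be absorbed in $\zr$. We may therefore assume that $\|u_{1}\|\leq\eta$, where $\eta>0$ is small depending only on $m$. Let
\[
W=n^{2}+\tfrac{1}{2}r^{2}|u|^{2},\qquad Q_{\la}=Q_{\la,0},\qquad n_{\la}(r)=k\frac{\la^{2k}-r^{2k}}{\la^{2k}+r^{2k}}.
\]
Then
\begin{equation}
r\rd_{r}n=n^{2}-W,\qquad r\rd_{r}n_{\la}=n_{\la}^{2}-k^{2}=-\tfrac{1}{2}r^{2}Q_{\la}^{2},\qquad r\rd_{r}\log(rQ_{\la})=n_{\la}.\label{eq:Ric}
\end{equation}

\begin{lem}[The scale]\label{lem:scale}
For $t$ near $T$ there is a $C^{1}$ function $\la(t)>0$ such that $|\dot{\la}|\les1$, $\la\les T-t$, and
\begin{equation}
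|W-k^{2}|+|n-n_{\la}|\leq r/20\qquad\text{for }r\leq2.\label{eq:close}
\end{equation}
Moreover, $n\leq-19/10$ for $r\geq1$, and $U\geq3/4$ for all $r$.
\end{lem}

\begin{proof}
In this proof $C$ depends only on $m$. A direct computation gives $W_{r}=r^{2}\Re(\bar{u}u_{1})$, so $|W_{r}|\leq r|u_{1}|\sqrt{2W}$. Since $W(0)=k^{2}$, Cauchy--Schwarz yields $|\sqrt{W}-k|\leq\eta r/2$. Thus $|W-k^{2}|\leq C\eta r$ for $r\leq2$.

\textbf{Step 1.} Concentration. Fix $r_{1}\leq1/3$, and suppose that $n(t,r_{1})\geq3/2$. As $n$ is nonincreasing, on $(0,r_{1})$ we have
\[
\rd_{r}|u|^{2}=\frac{2(n-1)}{r}|u|^{2}+2\Re(\bar{u}u_{1})\geq\frac{|u|^{2}}{2r}-2r|u_{1}|^{2}.
\]
We integrate, use $|u(r_{1})|^{2}\leq2W(r_{1})/r_{1}^{2}$, and use the mass on $r\geq r_{1}$. This gives $\|u/r\|\les1/r_{1}$, hence $\|u\|_{\dot{H}}\les1/r_{1}$, which is false for $t$ near $T$. So eventually $n(t,r_{1})<3/2$. By \eqref{eq:Ric}, $rn_{r}\leq-1$ wherever $0\leq n\leq3/2$ and $r\leq2$. Therefore $n(t,\cdot)$ has a unique zero $\la_{0}(t)$, and $\la_{0}\leq e^{3/2}r_{1}$. Since $r_{1}$ is arbitrary, $\la_{0}(t)\to0$.

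\textbf{Step 2.} Comparison. The difference $d=n-n_{\la_{0}}$ satisfies
\[
\Big|d_{r}-\frac{n+n_{\la_{0}}}{r}d\Big|\leq C\eta\quad(r\leq2),\qquad d(\la_{0})=0.
\]
For $r\geq\la_{0}$ the coefficient is nonpositive, so $|d|\leq C\eta r$. For $r\leq\la_{0}$ we have $n\geq0$, so by \eqref{eq:Ric}
\[
|d(r)|\leq C\eta\int_{r}^{\la_{0}}\frac{rQ_{\la_{0}}(r)}{r'Q_{\la_{0}}(r')}dr'\leq2C\eta\int_{r}^{\la_{0}}\Big(\frac{r}{r'}\Big)^{k}dr'\leq2C\eta r.
\]

\textbf{Step 3.} Averaging. The function $J(\Lambda)=\int_{\Lambda/2}^{2\Lambda}n\,dr/r$ is nonincreasing, and $n_{\la_{0}}$ is odd in $\log(r/\la_{0})$. By Step~2, $|J(\la_{0})|\leq C\eta\la_{0}$ and $\Lambda J'(\Lambda)=n(2\Lambda)-n(\Lambda/2)\leq-1$ on $[\la_{0}/2,2\la_{0}]$. Hence $J$ has a unique zero $\la$, and $|\log(\la/\la_{0})|\leq C\eta\la_{0}$. Since $|\Lambda\rd_{\Lambda}n_{\Lambda}|\leq Cr/\Lambda$, we get $|n-n_{\la}|\leq C\eta r$. This proves \eqref{eq:close} for small $\eta$. By the implicit function theorem, $\la$ is $C^{1}$ and
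\[
\frac{|\dot{\la}|}{\la}\leq\int_{\la/2}^{2\la}|u||u_{1}|dr\les\frac{1}{\la}.
\]
As $\la\to0$, it follows that $\la\les T-t$.

Finally, \eqref{eq:close} at $r=1$ gives $n\leq-19/10$, and so $U\geq3/4$, for $r\geq1$. For $r\leq1$ we have $U=W+2n+1\geq(\sqrt{W}-1)^{2}\geq3/4$.
\end{proof}

From now on $t$ is close to $T$. By \eqref{eq:phi}, \eqref{eq:Ric}, and Lemma~\ref{lem:scale},
\begin{equation}
|\rd_{r}\log(\phi/Q_{\la})|\les1\ \text{ for }r\leq2,\qquad r^{5/2}\phi\text{ is decreasing for }r\geq1.\label{eq:phisize}
\end{equation}

\section{Decomposition and modified profile}\label{sec:profile}

We use the weights
\[
s=r+\la,\qquad\om=\la/s.
\]
We write $f=\cO(g)$ if
\[
|f|\les g\qquad\text{and}\qquad|\rd_{r}f|\les(r^{-1}+|u_{1}|)g.
\]
Then $\cO(g)\cO(g')=\cO(gg')$, and $|f|+r|D_{j}f|\les g$ implies $f=\cO(g)$. By \eqref{eq:Ric} and \eqref{eq:close}, for $r\leq2$ we have
\begin{equation}
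n-n_{\la}=\cO(r),\qquad n_{\la}+k=\cO(\om^{4}),\qquad Q_{\la}=\cO(\om^{k}r/s^{2}).\label{eq:nO}
\end{equation}

\subsection{Decomposition of the solution}

Fix a real $\zeta\in C_{c}^{\infty}((1,2))$ with $\int_{1}^{2}\zeta\,dy=1$ and $\int_{1}^{2}y^{2}\zeta\,dy=0$. Define the average
\[
\av{f}=\int_{1}^{2}f(\la y)\zeta(y)dy,\qquad\text{so that}\quad\av{1}=1,\quad\av{r^{2}}=0.
\]
The following lemma takes the place of all coercivity estimates.

\begin{lem}[Integration from the soliton scale]\label{lem:inv}
Let $j\in\{0,1\}$ and suppose that $\av{f/(r^{j}\phi)}=0$. Then
\[
|f(r)|\les\begin{cases}
\int_{r}^{2\la}(r/r')^{j+1}|D_{j}f(r')|dr' & \text{if }r\leq\la,\\[3pt]
\int_{\la}^{\max(r,2\la)}(r'/r)^{3/2}|D_{j}f(r')|dr' & \text{if }r\geq\la.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $p=f/(r^{j}\phi)$. Then $|p(r)|=|p(r)-\av{p}|$ is at most a constant times the integral of $|p_{r}|$ over the stated interval. Now use $p_{r}=D_{j}f/(r^{j}\phi)$, and bound $\phi(r)/\phi(r')$ by \eqref{eq:phisize}.
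\end{proof}

Define
\begin{alignat*}{3}
q & =\av{u/\phi},\qquad & P & =q\phi,\qquad & \ep & =u-P,\\
c & =\av{u_{1}/(rP)},\qquad & P_{1} & =crP,\qquad & \ep_{1} & =u_{1}-P_{1},
\end{alignat*}
and put $\ka=\la|c|$. The next lemma shows that $q\neq0$, so that $c$ is well defined. Lemma~\ref{lem:inv} applies to $\ep$ with $j=0$ and to $\ep_{1}$ with $j=1$, and we have exactly
\[
D_{0}\ep=u_{1},\qquad D_{1}\ep_{1}=u_{2}.
\]

\begin{lem}[Bounds from the energy]\label{lem:energy}
We have
\[
|q|\sim\la^{k},\qquad\ka\les1,\qquad\|\ep\|_{\dot{H}}+\|\ep_{1}\|\les1,\qquad\ep=\cO(1).
\]
Moreover,
\begin{alignat}{2}
 & |P|=Q_{\la}e^{\cO(s)},\quad P=\cO(\om^{k}r/s^{2}),\quad P_{1}=\cO(\om r/s^{2}) & \qquad & (r\leq2),\label{eq:Pin}\\
 & P=\cO(\la^{2}r^{-5/2}),\quad P_{1}=\cO(r^{-3/2}) &  & (r\geq1).\label{eq:Pout}
\end{alignat}
\end{lem}

\begin{proof}
Lemma~\ref{lem:inv} gives
\[
|\ep(r)|\les\int_{0}^{\infty}\min\Big(\frac{r}{r'},\frac{r'}{r}\Big)r'|u_{1}(r')|\frac{dr'}{r'}.
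\]
By Young's inequality on $L^{2}(dr/r)$, $\|\ep/r\|\les1$. Since $|\ep_{r}|\les|u_{1}|+|\ep|/r$, we get $\|\ep\|_{\dot{H}}\les1$ and $\ep=\cO(1)$.

At $r=\la$, \eqref{eq:close} gives $\frac{1}{2}\la^{2}|u|^{2}=W-n^{2}=k^{2}+O(\la)$, while $Q_{\la}(\la)=\sqrt{2}k/\la$. Hence $|P|/Q_{\la}=1+O(\la)$ at $r=\la$, and \eqref{eq:phisize} yields $|P|=Q_{\la}e^{\cO(s)}$. Taking $r=1$ gives $|q|\sim\la^{k}$. As $r|P|\sim1$ on $[\la,2\la]$, Cauchy--Schwarz gives $|c|\les1/\la$. The remaining bounds follow from \eqref{eq:nO} and \eqref{eq:phisize}, and they imply $\|P_{1}\|\les1$.
\end{proof}

\subsection{The modified profile}

Our approximation of $u_{2}$ is
\[
\Pi=P_{2}+P_{3},\qquad P_{2}=c^{2}r^{2}P,\qquad P_{3}=c\rho P_{2}.
\]
Here $\rho=r^{2}/2$ if $m\geq2$. If $m=1$ this choice grows too fast, and we take instead
\[
\rho=\la^{2}\rho_{0}(r/\la),\qquad\rho_{0}(y)=\frac{y^{2}}{2}-\frac{4}{\pi}\frac{(1+y^{4})^{2}}{y^{6}}\int_{0}^{y}\frac{\tau^{5}d\tau}{(1+\tau^{4})^{2}}.
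\]
In both cases
\begin{equation}
\cK\big(\rho-\tfrac{1}{2}r^{2}\big)=0,\qquad\cK\coloneqq\rd_{r}^{2}+\frac{2n_{\la}+3}{r}\rd_{r}-Q_{\la}^{2}.\label{eq:K}
\end{equation}
Indeed, \eqref{eq:Ric} gives $\cK f=r^{-1}\rd_{r}\big[(r^{2}Q_{\la})^{-2}\,r\rd_{r}((r^{2}Q_{\la})^{2}f)\big]$, and the bracket is constant for $f=\rho-r^{2}/2$.

The function $\rho_{0}$ is smooth at $0$. The integral in its definition tends to $\pi/8$, so the terms of order $y^{2}$ cancel, and near infinity $\rho_{0}$ is a convergent power series in $y^{-2}$. Therefore
\begin{equation}
\rho=\cO(\la^{2}),\qquad\rho_{r}=\cO(\la),\qquad\rho_{t}=\cO(\la)\qquad\text{if }m=1.\label{eq:rho}
\end{equation}
For all $m\geq1$ and $r\leq2$, \eqref{eq:Pin} and \eqref{eq:rho} give
\begin{gather}
P_{2},\ \Pi,\ c\rho_{r}P_{2},\ c\rho_{t}P_{2},\ (k-3)cP_{3}=\cO(\ka^{2}r/s^{2}),\label{eq:P2}\\
\la^{-3}r^{2}\rho P=\cO(r/s),\qquad P_{3}=\cO(\ka^{3}r/s).\label{eq:P3}
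\end{gather}
To check these, note that $P_{2}=\cO(\ka^{2}\om^{k-2}r/s^{2})$, and that $\la^{-3}r^{2}\rho P$ is $\cO(\om^{k-3}r/s)$ if $m\geq2$ and $\cO(\om r/s)$ if $m=1$.

The quantity to be estimated is
\begin{equation}
v=u_{2}-\chi\Pi,\qquad X=1+\|v\|_{\dot{H}},\qquad Z=\|\om|v|_{-1}\|.\label{eq:v}
\end{equation}
We have $Z\leq X$. Applying \eqref{eq:Sob} to $v$ and to $\om v$ gives
\begin{equation}
|v|\les\min(X,Z/\om).\label{eq:vpt}
\end{equation}

\begin{lem}[Pointwise bounds for the remainders]\label{lem:pt}
For all $r>0$,
\begin{equation}
|\ep_{1}|_{-1}\les\ka^{2}/s+\min(X,Z/\om),\qquad|\ep_{1}|^{2}\les X.\label{eq:e1}
\end{equation}
Let $Y=\ka^{2}+Z/\om$. For $r\leq2$,
\begin{gather}
|u_{2}-P_{2}|\les Y,\qquad\ep_{1}=\tfrac{1}{2}cr^{2}P_{1}+\cO(sY),\qquad\ep=\tfrac{1}{2}cr^{2}P+\cO(sY),\label{eq:exp}\\
B=2c(n_{\la}+k)+\cO(1+\sqrt{\la}Z).\label{eq:B}
\end{gather}
\end{lem}

\begin{proof}
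By \eqref{eq:P2} and \eqref{eq:vpt}, $|D_{1}\ep_{1}|=|u_{2}|\les\ka^{2}/s+\min(X,Z/\om)$. The second term is nondecreasing in $r$, so Lemma~\ref{lem:inv} gives the first bound in \eqref{eq:e1}. For $r\leq1/X$ it implies $|\ep_{1}|\les1$. For $r\geq1/X$ it implies $|\ep_{1}|_{-1}\les X$, and hence
\[
|\ep_{1}(r)|^{4}\leq4\int_{r}^{\infty}|\ep_{1}|^{2}|\ep_{1}|_{-1}^{2}r'dr'\les X^{2}.
\]

Now let $r\leq2$. The first bound in \eqref{eq:exp} follows from $u_{2}-P_{2}=v+\chi P_{3}-(1-\chi)P_{2}$. For the other two, observe that
\[
D_{1}\big(\ep_{1}-\tfrac{1}{2}cr^{2}P_{1}\big)=u_{2}-P_{2},\qquad D_{0}\big(\ep-\tfrac{1}{2}cr^{2}P\big)=\ep_{1}.
\]
Both right-hand sides are $O(Y)$, and Lemma~\ref{lem:inv} applies because $\av{r^{2}}=0$.

Finally, $B-2c(n_{\la}+k)$ is $O(1)$ at $r=2$. Its derivative is
\[
-\bar{\ep}u_{1}-\bar{P}\ep_{1}-cr(|P|^{2}-Q_{\la}^{2})=-\bar{\ep}u_{1}+O(\om^{2}/s+\om Z).
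\]
This gives \eqref{eq:B}, since $\int_{0}^{2}|\ep u_{1}|dr\leq\|\ep/r\|\|u_{1}\|$ and $\int_{0}^{2}\om\,dr\les\sqrt{\la}$.
\end{proof}

\section{Modulation analysis}\label{sec:mod}

\subsection{Modulation estimates}

\begin{prop}[Modulation estimates]\label{prop:mod}
We have
\begin{equation}
\frac{\dot{q}}{q}=-2ikc+O(1+\sqrt{\la}Z),\qquad\dot{c}=2ic^{2}+O\Big(\frac{\ka+Z}{\la}\Big).\label{eq:mod}
\end{equation}
\end{prop}

\begin{proof}
Write $u=\phi f$, $u_{1}=r\phi g$, and $u_{2}=r^{2}\phi h$, so that $q=\av{f}$ and $qc=\av{g}$. By \eqref{eq:Dphi} and \eqref{eq:system}, $f_{r}=rg$, $g_{r}=rh$, and
\[
f_{t}=i(r^{2}h+2ng-Bf),\qquad g_{t}=i\big(rh_{r}+2(n+1)h-Bg\big).
\]
Differentiating the averages and using $\av{r^{2}}=0$, we get
\[
\dot{q}=\av{f_{t}}+\frac{\dot{\la}}{\la}\av{r^{2}(g-qc)},\qquad\frac{d}{dt}(qc)=\av{g_{t}}+\frac{\dot{\la}}{\la}\av{r^{2}(h-qc^{2})}.
\]
On $[\la,2\la]$ we have $|P|\sim1/\la$ and $|B|\les1/\la$. There Lemmas~\ref{lem:energy} and~\ref{lem:pt} give
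\begin{gather*}
f/q=1+O(\la),\qquad g/q=c+O(\ka^{2}+\la Z),\qquad h/q=c^{2}+O\big((\ka^{2}+Z)/\la\big),\\
B=2c(n+k)+O(1+\sqrt{\la}Z).
\end{gather*}
We substitute these, after integrating by parts in $\av{rh_{r}}=\av{r\rd_{r}(h-qc^{2})}$. The leading terms containing $n$ cancel. This leaves the first estimate in \eqref{eq:mod}, together with
\[
q^{-1}\frac{d}{dt}(qc)=-2i(k-1)c^{2}+O\big((\ka+Z)/\la\big).
\]
Subtracting $c\dot{q}/q$ gives the second estimate.
\end{proof}

Let $\mu=|q|^{1/k}$. Then
\begin{equation}
\mu\sim\la,\qquad\dot{\mu}/\mu=2\Im c+O(X).\label{eq:mu}
\end{equation}

\begin{cor}[An integral bound]\label{cor:virial}
Let $t_{0}<t_{1}<T$, $\delta=T-t_{0}$, and $N=\sup_{[t_{0},t_{1}]}X$. Then
\begin{equation}
\int_{t_{0}}^{t_{1}}\ka^{2}\la^{-4/5}dt\les\delta^{1/5}N.\label{eq:virial}
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:mod} and \eqref{eq:mu},
\[
\frac{d}{dt}(\mu^{6/5}\Im c)=\mu^{6/5}\big(2(\Re c)^{2}+\tfrac{2}{5}(\Im c)^{2}\big)+O(\la^{1/5}X).
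\]
Integrate, and use $\mu^{6/5}|c|\les\la^{1/5}\les\delta^{1/5}$.
\end{proof}

\subsection{Energy and Morawetz estimates}

This subsection proves the main estimate of the paper.

\begin{prop}[Uniform $H^{3}$ bound]\label{prop:X}
$X(t)$ remains bounded as $t\to T$.
\end{prop}

By \eqref{eq:system},
\begin{equation}
D_{t}v+iHv=iF,\qquad F=\bar{u}u_{1}^{2}+(iD_{t}-H)(\chi\Pi).\label{eq:veq}
\end{equation}
We need the following description of $F$, which is proved in Section~\ref{sec:struct}.

\begin{lem}[Structure of the error]\label{lem:F}
Let $\Theta=\la^{-2}\chi r^{2}P$. Then $F=\nu(t)\Theta+F'$ and $|F'|_{-1}\leq G_{1}/s+G_{2}$, where
\[
|\nu|\les\ka^{2}+Z,\qquad\|G_{1}\|\les\ka^{2}|\log\la|+Z,\qquad\|G_{2}\|\les X.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:X}, assuming Lemma~\ref{lem:F}]
Equation \eqref{eq:veq} reads $v_{t}=i(\Delta v-Vv+F)$, where $V=A_{t}+(n+1)^{2}/r^{2}$. Differentiation and Lemma~\ref{lem:scale} give
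\begin{equation}
-V_{r}=\frac{2U}{r^{3}}+\frac{|u|^{2}}{r}\geq\frac{3}{2r^{3}}.\label{eq:rep}
\end{equation}

The two identities below are justified by regularization. On a compact time interval we have $v\in C_{t}H_{m+2}^{1}$ and $F\in L_{t}^{\infty}H_{m+2}^{1}$. Also, $V-(m+2)^{2}/r^{2}$ and its $r\rd_{r}$ derivative are bounded there, so this function is a bounded multiplier on $H_{m+2}^{1}$. Hence the regularizations of $v$ by the $(m+2)$-equivariant heat flow solve \eqref{eq:veq} with sources that converge to $F$ in $L_{t}^{1}H_{m+2}^{1}$. The identities, integrated in time, pass to the limit.

\textbf{Step 1.} The energy estimate. By \eqref{eq:H} and $U\geq3/4$, we have $\|D_{1}^{\ast}v\|\sim\|v\|_{\dot{H}}$. By \eqref{eq:comm},
\[
\frac{1}{2}\frac{d}{dt}\|D_{1}^{\ast}v\|^{2}=(D_{1}^{\ast}v,-iu\bar{u}_{1}v)+(D_{1}^{\ast}v,iD_{1}^{\ast}F')+(v,i\nu H\Theta).
\]
Since $|u|\les\la^{-1}\om^{2}+1$, \eqref{eq:vpt} shows that the first term is $O(\la^{-1}Z^{2}+X^{2})$. Since $\||v|_{-1}/s\|=Z/\la$, the second is $O(\la^{-1}Z\|G_{1}\|+X\|G_{2}\|)$. The function $\Theta$ is supported in $r\leq2$, and $|\Theta|\les1/s$. By \eqref{eq:Hphi},
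\[
|H\Theta|\les|u|^{2}|\Theta|+\mathbf{1}_{[1,2]}\les(\om^{4}s^{-3}+s^{-1})\mathbf{1}_{r\leq2}.
\]
So the third term is $O(|\nu|(Z/\la+X))$. Altogether,
\begin{equation}
\Big|\frac{d}{dt}\|D_{1}^{\ast}v\|^{2}\Big|\les\frac{Z^{2}}{\la}+\frac{\ka^{2}|\log\la|Z}{\la}+X^{2}.\label{eq:en}
\end{equation}

\textbf{Step 2.} The truncated Morawetz estimate. Let $R(t)\in(0,1]$ be a $C^{1}$ function, and set
\[
w=\frac{r}{s}\chi\Big(\frac{r}{R}\Big),\qquad\cM=\Im\int w\bar{v}v_{r}.
\]
Then $|\cM|\leq2RX^{2}$. We claim that
\begin{equation}
\frac{Z^{2}}{4\la}\leq\dot{\cM}+C\big(R^{-1}+|\dot{R}|\big)X^{2}+C\ka^{2}|\log\la|X.\label{eq:Mor}
\end{equation}
With $\dv w=w_{r}+w/r$, integration by parts gives
\begin{align*}
\dot{\cM} & =\int\Big\{2w_{r}|v_{r}|^{2}-\big(wV_{r}+\tfrac{1}{2}\Delta\dv w\big)|v|^{2}\Big\}\\
 & \quad+\Im\int w_{t}\bar{v}v_{r}-\big(F,2wv_{r}+(\dv w)v\big).
\end{align*}
For $r\leq R$ we have $w_{r}=\la/s^{2}$ and
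\[
\Delta\dv w=\frac{6\la}{s^{4}}-\frac{4\la}{rs^{3}}-\frac{\la}{r^{2}s^{2}}+\frac{1}{r^{2}s}\leq\frac{2}{r^{2}s}.
\]
By \eqref{eq:rep}, the expression in braces is then at least $\frac{1}{2}\la s^{-2}|v|_{-1}^{2}$. For $r\geq R$ it is at least $-CR^{-1}|v|_{-1}^{2}$, and $\la s^{-2}\leq R^{-1}$ there. So the first line is at least $Z^{2}/(2\la)-CR^{-1}X^{2}$.

Since $r|w_{t}|\les1+|\dot{R}|$, the next term is $O((1+|\dot{R}|)X^{2})$. By Lemma~\ref{lem:F}, the last term is at most a constant times
\[
X\|\mathbf{1}_{r\leq2}F\|\les(\ka^{2}+Z)|\log\la|X+X^{2}.
\]
The part containing $Z$ is absorbed by Young's inequality, since $\la|\log\la|^{2}\les1$. This proves \eqref{eq:Mor}.

\textbf{Step 3.} Two choices of $R$. We use the notation of Corollary~\ref{cor:virial}, with $\delta\leq1$, and all time integrals are over $[t_{0},t_{1}]$. Taking $R=\delta^{1/2}$ in \eqref{eq:Mor} and using \eqref{eq:virial}, we get
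\begin{equation}
\int\la^{-1}Z^{2}dt\les\delta^{1/5}N^{2}.\label{eq:M1}
\end{equation}
Next take $R=\la^{1/2}$. The last two terms of \eqref{eq:Mor} are then $O(\la^{-1/2}N^{2})$. We multiply \eqref{eq:Mor} by $\Gamma=\ka^{2}\la^{-1/4}=|c|^{2}\la^{7/4}$ and integrate by parts in time. By \eqref{eq:mod}, $|\dot{\Gamma}|\les\ka^{2}\la^{-5/4}+\la^{-1/4}N$. Since $|\cM|\les\la^{1/2}N^{2}$, we obtain
\[
\int\ka^{2}\la^{-5/4}Z^{2}dt\les N^{2}\Big(\delta^{1/4}+\int(\ka^{2}\la^{-3/4}+N)dt\Big)\les\delta^{1/5}N^{3}.
\]
By Cauchy--Schwarz and \eqref{eq:virial} once more,
\begin{equation}
\int\frac{\ka^{2}|\log\la|Z}{\la}dt\leq\Big(\int\frac{\ka^{2}|\log\la|^{2}}{\la^{3/4}}dt\Big)^{1/2}\Big(\int\frac{\ka^{2}Z^{2}}{\la^{5/4}}dt\Big)^{1/2}\les\delta^{1/5}N^{2}.\label{eq:M2}
\end{equation}
Inserting \eqref{eq:M1} and \eqref{eq:M2} in \eqref{eq:en} gives
\[
N^{2}\leq CX(t_{0})^{2}+C\delta^{1/5}N^{2},
\]
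with $C$ independent of $t_{0}$ and $t_{1}$. Fix $t_{0}$ with $C\delta^{1/5}\leq1/2$, and let $t_{1}\to T$.
\end{proof}

\subsection{Proof of the structural lemma}\label{sec:struct}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
In Steps~1--3 we work in $r\leq2$, and write $f\equiv g$ if
\[
f-g=\cO\Big(\frac{r}{s^{2}}\big(\ka^{2}+(\om+s)Z\big)\Big).
\]
This relation is preserved under multiplication by $\cO(1)$. We use freely that $\ka,\om,s\les1$, that $|c|\les1/(\om s)$, and that $\sqrt{\la}\leq\om+s$. Write $\Pi=r^{2}\phi p$ with $p=qc^{2}+qc^{3}\rho$. By \eqref{eq:Hphi} and $D_{t}\phi=iB\phi$,
\begin{equation}
\begin{aligned}\bar{u}u_{1}^{2}+(iD_{t}-H)\Pi & =ir^{2}\phi p_{t}-B\Pi+cP_{2}\Big(\rho_{rr}+\frac{2n+3}{r}\rho_{r}\Big)\\
 & \quad+\bar{u}(u_{1}^{2}-u\Pi).
\end{aligned}
\label{eq:four}
\end{equation}

\textbf{Step 1.} The first three terms. By \eqref{eq:mod}, for $j\in\{2,3\}$ we have
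\[
i\frac{d}{dt}(qc^{j})=2(k-j)qc^{j+1}+\nu_{j}(t)\la^{-j}q,\qquad|\nu_{j}|\les\ka^{2}+Z.
\]
Set $\nu=\nu_{2}$. By \eqref{eq:P2} and \eqref{eq:P3},
\begin{align*}
ir^{2}\phi p_{t} & =2(k-2)cP_{2}+\nu\la^{-2}r^{2}P+2(k-3)cP_{3}+\nu_{3}\la^{-3}r^{2}\rho P+ic\rho_{t}P_{2}\\
 & \equiv2(k-2)cP_{2}+\nu\la^{-2}r^{2}P.
\end{align*}
Using also \eqref{eq:B} and \eqref{eq:nO}, we get
\[
B\Pi\equiv2c(n_{\la}+k)\Pi\equiv2c(n_{\la}+k)P_{2},\qquad\frac{n-n_{\la}}{r}\,c\rho_{r}P_{2}\equiv0.
\]

\textbf{Step 2.} The cubic term. Since $P_{1}^{2}=PP_{2}$,
\[
u_{1}^{2}-u\Pi=\ep_{1}^{2}-\ep P_{3}+S,\qquad S=2P_{1}\ep_{1}-\ep P_{2}-PP_{3}.
\]
We have $u=\cO(1/s)$ and $\ep=\cO(1)$, and \eqref{eq:e1} gives $\ep_{1}=\cO(\ka^{2}+sZ/\om)$. By \eqref{eq:Pin}, \eqref{eq:P2}, and \eqref{eq:P3}, it follows that $\bar{u}\ep P_{3}\equiv0$ and that each term of $S$ is $\equiv0$. Hence $\bar{u}S\equiv\bar{P}S$. Now \eqref{eq:exp} gives
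\[
S=cPP_{2}\big(\tfrac{1}{2}r^{2}-\rho\big)+\cO(rY/s).
\]
The product of the last term with $\bar{P}=\cO(\om^{2}/s)$ is $\equiv0$. Moreover, $|P|^{2}-Q_{\la}^{2}=\cO(\om^{4}/s)$ and $c(\frac{1}{2}r^{2}-\rho)=\cO(s/\om)$. Therefore
\[
\bar{u}(u_{1}^{2}-u\Pi)\equiv\bar{u}\ep_{1}^{2}+cP_{2}Q_{\la}^{2}\big(\tfrac{1}{2}r^{2}-\rho\big).
\]

\textbf{Step 3.} Cancellation. By Steps~1 and~2, the total coefficient of $cP_{2}$ in \eqref{eq:four} is
\[
-2n_{\la}-4+\rho_{rr}+\frac{2n_{\la}+3}{r}\rho_{r}+Q_{\la}^{2}\big(\tfrac{1}{2}r^{2}-\rho\big)=\cK\big(\rho-\tfrac{1}{2}r^{2}\big).
\]
This vanishes by \eqref{eq:K}. So the right-hand side of \eqref{eq:four} is $\equiv\nu\la^{-2}r^{2}P+\bar{u}\ep_{1}^{2}$. The cutoff in \eqref{eq:veq} produces the extra terms $2\chi'\Pi_{r}+(\Delta\chi)\Pi$. They are supported in $[1,2]$, and they are $\equiv0$ because $\Pi_{r}=\frac{n+1}{r}\Pi+c\rho_{r}P_{2}$. We conclude that, for all $r>0$,
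\[
F=\nu\Theta+F_{0}+(1-\chi)\bar{u}P_{1}(P_{1}+2\ep_{1})+\bar{u}\ep_{1}^{2},
\]
where $F_{0}\equiv0$ is supported in $r\leq2$.

\textbf{Step 4.} The norms. First,
\[
s|F_{0}|_{-1}\les(s^{-1}+|u_{1}|)\big(\ka^{2}+(\om+s)Z\big)\mathbf{1}_{r\leq2}.
\]
This obeys the bound for $G_{1}$, because $\|s^{-1}\mathbf{1}_{r\leq2}\|\les|\log\la|$ and $\|\om/s\|\les1$.

The next term is supported in $r\geq1$. It is $\cO(r^{-1/2}X)$ by \eqref{eq:Pout} and \eqref{eq:e1}, so its $\dot{H}$ norm is $O(X)$.

Finally, $|\bar{u}\ep_{1}^{2}|_{-1}\les|u_{1}||\ep_{1}|^{2}+|u||\ep_{1}||\ep_{1}|_{-1}$. The first summand has norm $O(X)$ by \eqref{eq:e1}. For the second we use \eqref{eq:e1} and $|u|\les\om/s+1$. At points where $r\leq1$ and $\ka^{2}/s\geq\min(X,Z/\om)$, we have $|\ep_{1}|\les\ka^{2}$, and the summand is $O(\ka^{4}/s^{2})$. At all other points it is $O(|\ep_{1}|(Z/s+X))$. Since $\|\ep_{1}\|\les1$, both bounds have the required form.
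\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Proposition~\ref{prop:X}, we now have $Z\leq X\les1$.

\subsection{Asymptotics of the parameters}

\begin{prop}[Asymptotics of $c$ and $q$]\label{prop:asymp}
There is $q_{\ast}\in\mathbb{C}\setminus\{0\}$ such that, as $t\to T$,
\begin{equation}
c=\frac{1}{2i(T-t)}+O(1),\qquad\frac{q}{(T-t)^{k}}\to q_{\ast}.\label{eq:asymp}
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} A lower bound for $\ka$. Let
\[
\psi=\frac{r\phi}{\|r\phi\|}=\frac{r|P|}{\|rP\|},\qquad\alpha=\int u_{1}\psi.
\]
By \eqref{eq:Pin} and \eqref{eq:Pout}, we have $\|rP\|\sim\la$, $\psi\les\la/s^{2}$ for $r\leq2$, and $\|\mathbf{1}_{r\geq2}\psi\|\les\la$. As $|\ep_{1}|\les\ka^{2}+r$ and $\|\ep_{1}\|\les1$, it follows that
\begin{equation}
\int|\ep_{1}|\psi\les\la(1+\ka^{2}|\log\la|).\label{eq:proj}
\end{equation}
Since $|\int P_{1}\psi|=\|P_{1}\|\sim\ka$, we deduce that $|\alpha|+\mu\sim\ka+\la$.

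Because $D_{1}\psi=0$, \eqref{eq:system} gives $\int(D_{t}u_{1})\psi=0$, so $\dot{\alpha}=\int u_{1}\overline{D_{t}\psi}$. Here
\[
D_{t}\psi=\Big(iB+\int(\Im B)\psi^{2}\Big)\psi,\qquad u_{1}=\alpha\psi+\ep_{1}-\Big(\int\ep_{1}\psi\Big)\psi.
\]
As $\|\psi\|=1$, the number $\int\psi\overline{D_{t}\psi}$ is purely imaginary. The term $\alpha\psi$ therefore does not contribute to the derivative of $|\alpha|$. By \eqref{eq:B}, $\|B\|_{L^{\infty}}\les|c|+1$. Together with \eqref{eq:proj} and \eqref{eq:mu}, this gives for almost every $t$
\[
\Big|\frac{d}{dt}(|\alpha|+\mu)\Big|\les(1+\ka^{2}|\log\la|)(|\alpha|+\mu).
\]
The coefficient is integrable up to $T$ by \eqref{eq:virial}. Hence $|\alpha|+\mu\gtrsim1$. Since $\la\to0$, we get $\ka\gtrsim1$ near $T$.

\textbf{Step 2.} Integration. Now $|c|\sim1/\la$. So $1/c\to0$, and \eqref{eq:mod} gives
\[
\frac{d}{dt}\frac{1}{c}=-2i+O(\la)=-2i+O(T-t).
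\]
Integrating from $T$ gives the first part of \eqref{eq:asymp}. Then $\dot{q}/q=-k/(T-t)+O(1)$, which gives the second.
\end{proof}

\subsection{The asymptotic profile}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} Existence of $z^{\ast}$. Let $\gamma=\arg q$. By \eqref{eq:system}, $u_{t}=i(u_{2}+2nu_{1}/r-(\Re B)u)$, which is bounded in $L_{\mathrm{loc}}^{2}((0,\infty))$. So $u(t)$ has a limit $z^{\ast}$ in that space. Near the origin, $|u-Q_{\la,\gamma}|\les1$ by Lemma~\ref{lem:energy}. No mass escapes to infinity, because
\[
\Big|\frac{d}{dt}\int\big(1-\chi(r/R)\big)|u|^{2}\Big|\les R^{-1}\|u\|\|u_{1}\|
\]
for each fixed $R$. Hence $u-Q_{\la,\gamma}\to z^{\ast}$ in $L^{2}$. Since $P\to0$ away from the origin and $\|\ep\|_{\dot{H}}\les1$, we have $z^{\ast}\in\dot{H}$.

Define $\vartheta,z_{1},z_{2}$ as in Lemma~\ref{lem:flat}, with $z=z^{\ast}$ and $n_{0}=-k$. As $\|Q\|^{2}=4k$, we have $n\to-k+r\vartheta$ locally uniformly on $(0,\infty)$. Consequently $u_{1}\rightharpoonup z_{1}$ in $L^{2}$, and $u_{2}\to z_{2}$ in distributions on $(0,\infty)$. By \eqref{eq:phi}, there is $C_{\ast}>0$ such that, locally uniformly,
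\[
\phi\to C_{\ast}r^{-k-1}\Phi,\qquad\Phi(r)\coloneqq\exp\Big(\int_{0}^{r}\vartheta\,dr'\Big).
\]

\textbf{Step 2.} The rate. Define $\ell>0$ and $\gamma^{\ast}$ by
\[
C_{\ast}q_{\ast}=\sqrt{8}k\ell^{k}e^{i\gamma^{\ast}}.
\]
Then $\gamma\to\gamma^{\ast}$. Fix $r\leq2$ and let $t\to T$ in $|q|\phi=Q_{\la}e^{O(s)}$. We find that every limit point of $C_{\ast}|q|/(\sqrt{8}k\la^{k})$ is $e^{O(r)}$. Since $r$ is arbitrary, this ratio tends to $1$. By \eqref{eq:asymp}, $\la/(T-t)\to\ell$. Scaling and phase rotation act continuously on $L^{2}$, so \eqref{eq:main} follows.

\textbf{Step 3.} The limit of the profile. By \eqref{eq:asymp}, locally uniformly on $(0,\infty)$,
\[
c^{j}P\to0\quad(j<k),\qquad c^{k}P\to(2i)^{-k}\sqrt{8}k\ell^{k}e^{i\gamma^{\ast}}r^{-k-1}\Phi.
\]
Also $c\rho\to0$ if $m=1$. Hence
\[
\Pi\to\begin{cases}
-\sqrt{2}\,\ell^{2}e^{i\gamma^{\ast}}r^{-1}\Phi & \text{if }m=1,\\[2pt]
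\frac{3\sqrt{2}}{8}i\ell^{3}e^{i\gamma^{\ast}}\Phi & \text{if }m=2,\\
0 & \text{if }m\geq3.
\end{cases}
\]
In each case the limit is $4kma\,r^{m-2}\Phi$, with $a$ as in \eqref{eq:a}. Since $|\vartheta|\les r$, the function $\chi r^{m-2}(\Phi-1)$ lies in $\dot{H}$. As $v=u_{2}-\chi\Pi$ is bounded in $\dot{H}$, we conclude that
\begin{equation}
z_{2}-4kma\,\chi r^{m-2}\in\dot{H}.\label{eq:z2}
\end{equation}

\textbf{Step 4.} The regular part. Let $\zr=z^{\ast}-a\chi r^{m}$, which lies in $L^{2}\cap L^{\infty}$, and let
\[
\cD=\Big(\rd_{r}+\frac{k}{r}\Big)\Big(\rd_{r}+\frac{k+1}{r}\Big)=\rd_{r}^{2}+\frac{2k+1}{r}\rd_{r}+\frac{k^{2}-1}{r^{2}}.
\]
By \eqref{eq:z2}, $\min(r,r^{-1})z_{2}\in L^{2}$. So Lemma~\ref{lem:flat} gives $\cD z^{\ast}-z_{2}\in\dot{H}$. Since $\cD r^{m}=4km\,r^{m-2}$, \eqref{eq:z2} now shows that $G\coloneqq\cD\zr\in\dot{H}$.

The kernel of $\cD$ is spanned by $r^{-k-1}$ and $r^{1-k}$, so it contains no nonzero function that is bounded near the origin. Therefore
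\[
\frac{\zr(r)}{r^{2}}=\int_{0}^{1}\frac{1-\tau^{2}}{2}\tau^{k}G(\tau r)d\tau.
\]
The $\dot{H}$ norm is dilation invariant, so Minkowski's inequality gives $\zr/r^{2}\in\dot{H}$. Thus $r^{-3}\zr$ and $r^{-2}\rd_{r}\zr$ lie in $L^{2}$, and $\zr=o(r^{2})$ as $r\to0$. The equation $\cD\zr=G$ then gives $r^{-1}\rd_{r}^{2}\zr\in L^{2}$, and its derivative gives $\rd_{r}^{3}\zr\in L^{2}$. Hence $|\zr|_{-3}\in L^{2}$, and Theorem~\ref{thm:main} is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} Y.~Aharonov and A.~Casher. Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field. \emph{Phys. Rev. A}, 19:2461--2462, 1979.

\bibitem{BPT} I.~Bejenaru, M.~Pillai, and D.~Tataru. Near soliton evolution for 2-equivariant Schr\"odinger maps in two space dimensions. arXiv:2408.16973, 2024.

\bibitem{BT} I.~Bejenaru and D.~Tataru. Near soliton evolution for equivariant Schr\"odinger maps in two spatial dimensions. \emph{Mem. Amer. Math. Soc.}, 228(1069), 2014.

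\bibitem{B} J.~Bourgain. Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case. \emph{J. Amer. Math. Soc.}, 12(1):145--171, 1999.

\bibitem{GKT} S.~Gustafson, K.~Kang, and T.-P. Tsai. Asymptotic stability of harmonic maps under the Schr\"odinger flow. \emph{Duke Math. J.}, 145(3):537--583, 2008.

\bibitem{JP} R.~Jackiw and S.-Y. Pi. Soliton solutions to the gauged nonlinear Schr\"odinger equation on the plane. \emph{Phys. Rev. Lett.}, 64(25):2969--2972, 1990.

\bibitem{JKKK} U.~Jeong, K.~Kim, T.~Kim, and S.~Kwon. Classification of single-bubble blow-up solutions for Calogero--Moser derivative nonlinear Schr\"odinger equation. arXiv:2601.07410, 2026.

\bibitem{JK} U.~Jeong and T.~Kim. Quantized blow-up dynamics for Calogero--Moser derivative nonlinear Schr\"odinger equation. arXiv:2412.12518, 2024.

\bibitem{Kim} K.~Kim. Rigidity of smooth finite-time blow-up for equivariant self-dual Chern--Simons--Schr\"odinger equation. arXiv:2210.05412, 2022.

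\bibitem{KK2} K.~Kim and S.~Kwon. Construction of blow-up manifolds to the equivariant self-dual Chern--Simons--Schr\"odinger equation. \emph{Ann. PDE}, 9:Paper No.~6, 2023.

\bibitem{KK1} K.~Kim and S.~Kwon. On pseudoconformal blow-up solutions to the self-dual Chern--Simons--Schr\"odinger equation: existence, uniqueness, and instability. \emph{Mem. Amer. Math. Soc.}, 284(1409), 2023.

\bibitem{KKO1} K.~Kim, S.~Kwon, and S.-J. Oh. Blow-up dynamics for smooth finite energy radial data solutions to the self-dual Chern--Simons--Schr\"odinger equation. arXiv:2010.03252, 2020.

\bibitem{KKO2} K.~Kim, S.~Kwon, and S.-J. Oh. Soliton resolution for equivariant self-dual Chern--Simons--Schr\"odinger equation in weighted Sobolev class. arXiv:2202.07314, 2022.

\bibitem{KKO3} K.~Kim, S.~Kwon, and S.-J. Oh. Blow-up dynamics for radial self-dual Chern--Simons--Schr\"odinger equation with prescribed asymptotic profile. arXiv:2409.13274, 2024.

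\bibitem{LL} Z.~Li and B.~Liu. On threshold solutions of the equivariant Chern--Simons--Schr\"odinger equation. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 39(2):371--417, 2022.

\bibitem{LS} B.~Liu and P.~Smith. Global wellposedness of the equivariant Chern--Simons--Schr\"odinger equation. \emph{Rev. Mat. Iberoam.}, 32(3):751--794, 2016.

\bibitem{RS} I.~Rodnianski and J.~Sterbenz. On the formation of singularities in the critical $\mathrm{O}(3)$ $\sigma$-model. \emph{Ann. of Math. (2)}, 172(1):187--242, 2010.

\end{thebibliography}
\end{document}
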